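\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\B}{\mathfrak{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}

\title{A short proof of the Feinberg--Mandava--Shiryaev theorem on
Kolmogorov's equations for jump Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feinberg, Mandava, and Shiryaev proved that a stable measurable
$Q$-function leads to the same transition function whether one forms
the compensator of a point process, takes the minimal solution of the
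backward Kolmogorov equation, or takes the minimal solution of the
forward equation. When this transition function is regular, it is the
only substochastic solution of either equation. This paper gives a
shorter proof, built on one elementary lemma that recovers a family of
measures from its inflow. Applied to the process one jump at a time,
the lemma yields the Markov property, the Chapman--Kolmogorov equation,
and the forward equation. Applied to an arbitrary solution of the
forward equation, it yields minimality. An example shows that one
auxiliary assertion of the original paper, absolute continuity in the
terminal time, has to be restricted to sets with bounded jump rates.
\end{abstract}

\section{Introduction}\label{S1}

The state space in this paper is a standard Borel space $(X,\B(X))$.
Sets and functions are Borel unless stated otherwise, and the time
arguments $u,t$ satisfy $0\le u<t<\infty$. (The value $u=0$ may be
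omitted throughout without changing the proofs.) A \emph{transition
function} is a family of subprobability measures $P(u,x;t,\cdot)$ on
$X$, measurable in $(u,x,t)$, that obeys the Chapman--Kolmogorov
equation
\begin{equation}\label{CK}
P(u,x;t,B)=\int_X P(s,y;t,B)\,P(u,x;s,dy),\qquad u<s<t .
\end{equation}
It is \emph{regular} if all these measures are probabilities. An
adapted process $\XX$ is a \emph{Markov process with the transition
function $P$} if $\PP(\XX_t\in B\mid\F_u)=P(u,\XX_u;t,B)$ a.s.\ for all
$u,t,B$. It is a \emph{jump} Markov process if, in addition, its paths
are right-continuous step functions on every compact interval that ends
before the lifetime.

A \emph{$Q$-function} is a family of finite signed measures
$q(x,t,\cdot)$ on $X$, measurable in $(x,t)$, such that $q(x,t,X)\le0$
and
\[
q^+(x,t,B):=q(x,t,B\setminus\{x\})\ge0 ,\qquad B\in\B(X).
\]
Put $q(x,t):=-q(x,t,\{x\})$. The $Q$-function is \emph{conservative} if
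$q^+(x,t,X)=q(x,t)$ for all $x,t$. A set $B\in\B(X)$ is
\emph{$q$-bounded} if $q(x,t)$ is bounded over $x\in B$ and $t>0$, and
$q$ is \emph{stable} if every singleton is $q$-bounded.

\begin{assumption}\label{A}
The $Q$-function $q$ is conservative and stable.
\end{assumption}

Conservativeness is removed in Remark~\ref{R1}. Stability is equivalent
to Feller's condition that
\begin{equation}\label{exh}
B_n\uparrow X\quad\text{for some $q$-bounded sets }B_1,B_2,\ldots .
\end{equation}
We recall the argument from \cite[Lemma 1]{FMS2}. The sets
$\{x: q(x,t)>n\text{ for some }t\}$ are analytic and have empty
intersection. Novikov's separation theorem \cite[Theorem 28.5]{Kec} says
that a sequence of analytic sets with empty intersection has Borel
supersets $Z_n$ with empty intersection. Take
$B_n=X\setminus(Z_1\cap\dots\cap Z_n)$.

For $Q$-functions continuous in time, Feller~\cite{Fel} constructed a
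transition function $\bar P$ as a series and studied both Kolmogorov
equations for it. These equations can have other solutions; see
Doob~\cite{Doob} and Reuter~\cite{Reu}. Ye, Guo, and
Hern\'andez-Lerma~\cite{YGH} treated measurable rates on countable
spaces. Under Assumption~\ref{A}, Feinberg, Mandava, and
Shiryaev~\cite{FMS} proved that $\bar P$ is the transition function of
the process whose compensator is defined by $q$, that it is the minimal
solution of both equations, and that it is their unique substochastic
solution when it is regular. They supplied further details and weakened
the assumptions in \cite{FMS2}; see also the surveys \cite{FS1,FS2}. The
theorem is basic for continuous-time Markov decision processes, where it
is used to compare general policies with Markov ones~\cite{FMS3}.

The proof in \cite{FMS,FMS2} handles the parts of the theorem by
separate methods. The Markov property comes from computing conditional
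laws of the next jump at deterministic and at stopping times. The bound
$\bar P\le1$, equation \eqref{CK}, and a second recursion for the terms
of the series are taken from \cite[Theorems 2, 4, 5]{Fel}, whose proofs
have to be reread for measurable rates. The forward equation is obtained
by differentiating that recursion under the integral sign. Minimality
for the forward equation requires an integral equation, which is derived
in \cite[Theorem 4]{FMS2} through two further lemmas.

This paper replaces all of these steps by Lemma~\ref{L} and two
applications of it. Theorem~\ref{JMP} identifies the process,
Theorems~\ref{BKE} and~\ref{minB} treat the backward equation, and
Theorems~\ref{FKE} and~\ref{minF} treat the forward equation; the
numbers are those of the corresponding theorems in \cite{FMS}. Besides
basic integration theory and \eqref{exh}, the only result used is
Jacod's theorem~\cite{Jac}, which defines the process in question. One
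assertion of \cite{FMS} has to be corrected. Theorem 4.1(i) there states
that $\bar P(u,x;t,B)$ is absolutely continuous in $t$ for every Borel
set $B$, and Example~\ref{Ex} disproves this. We prove it for
$q$-bounded sets, which are the sets for which the forward equation is
asserted. Everything else in these five theorems is proved as stated or
in a stronger form.

Several ingredients are borrowed. Minimality by iteration and the
argument in Section~\ref{S3} go back to Feller~\cite{Fel} and appear in
\cite{FMS}. The description of $\bar P$ by a kernel on time--state pairs
is used by Moyal~\cite{Moy}; see also Zhang~\cite{Zha}. The derivation
of a forward equation from a compensator is due to Kitaev~\cite{Kit}.
For a solution of the forward equation, the first formula of
Lemma~\ref{L} is the necessity part of \cite[Theorem 4]{FMS2}, whose
proof also uses Fubini's theorem. The simplification comes from allowing
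an arbitrary inflow in that formula. The formula then follows from a
single computation, and it also applies to the process itself.

\section{From $Q$-functions to jump Markov processes}\label{S2}

We first recall the process studied in \cite{FMS}. Adjoin a point
$x_\infty$ to $X$ and put $t_0:=0$. Let $\Omega$ consist of the
sequences $(x_0,t_1,x_1,t_2,\ldots)$ such that, for each $n\ge0$, either
$t_n<t_{n+1}\le\infty$ and $x_n\in X$, or $t_n=t_{n+1}=\infty$ and
$x_n=x_\infty$. The $\sigma$-field $\F$ is generated by the coordinates,
and $\F_t$ is generated by the events $\{t_n\le s,\ x_n\in B\}$ with
$n\ge0$, $s\le t$, and $B\in\B(X)$. Put $t_\infty:=\lim_n t_n$ and
\[
\XX_t:=x_n\ \text{ for }t_n\le t<t_{n+1},\qquad
\XX_t:=x_\infty\ \text{ for }t\ge t_\infty .
\]
The random measure
\[
\nu(ds,dz):=\sum_{n\ge0}I\{t_n<s\le t_{n+1}\}\,q^+(x_n,s,dz)\,ds
\]
is predictable, has no atoms in time, and vanishes from $t_\infty$ on.
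By Jacod~\cite[Theorem 3.6]{Jac}, for each probability $\mu$ on $X$
there is exactly one probability $\PP$ on $(\Omega,\F)$ under which
$x_0$ has the law $\mu$ and $\nu$ is the compensator of
$(t_n,x_n)_{n\ge1}$. The latter means that
\begin{equation}\label{comp}
\EE\sum_{n\ge1}I\{t_n<\infty\}\,W(t_n,x_n)=\EE\int W(s,z)\,\nu(ds,dz)
\end{equation}
for every non-negative predictable function $W(\omega,s,z)$.

Next we write Feller's series in kernel notation. Let
$S:=[0,\infty[\,\times X$ and
\[
e(s,y,t):=\exp\Big(-\int_s^t q(y,\theta)\,d\theta\Big),\qquad
h_{t,B}(s,y):=I\{s\le t,\ y\in B\}\,e(s,y,t).
\]
Define a kernel $K$ on $S$ by its action on functions $f\ge0$,
\[
Kf(s,y):=\int_s^\infty e(s,y,t)\int_X f(t,z)\,q^+(y,t,dz)\,dt .
\]
For a measure $\eta$ on $S$ we write $\eta f:=\int f\,d\eta$, and
$\eta K$ is the measure with $(\eta K)f=\eta(Kf)$. Set
\begin{equation}\label{def}
\bar P(u,x;t,B):=\sum_{n\ge0}K^nh_{t,B}(u,x),\qquad
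\bar P(u,x_\infty;t,B):=0 .
\end{equation}
The function $K^nh_{t,B}$ vanishes after time $t$, and before time $t$
it is the term $\bar P^{(n)}$ of \cite{Fel,FMS}. By Tonelli's theorem,
$\bar P$ is a measure in $B$ and is measurable in $(u,x,t)$.

Finally, let $m=(m_t)_{t>u}$ be a family of measures on $X$ that is
measurable in $t$ and finite on $q$-bounded sets. The jumps that it
generates are recorded by the measure $Jm$ on $S$ given by
\[
(Jm)f:=\int_u^\infty\!\int_X\int_X f(t,z)\,q^+(y,t,dz)\,m_t(dy)\,dt .
\]
In the following lemma, mass enters according to a measure $\eta$ and
leaves at the rate $q$. The hypothesis says that the mass present plus
the mass that has left equals the mass that has entered.

\begin{lemma}\label{L}
Let $m$ be as above, and let $\eta$ be a measure concentrated on
$[u,\infty[\,\times X$. Suppose that, for all $t>u$ and all $q$-bounded
sets $B$,
\begin{equation}\label{bal}
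m_t(B)+\int_u^t\!\int_B q(y,s)\,m_s(dy)\,ds=\eta([u,t]\times B)<\infty .
\end{equation}
Then $m_t(B)=\eta h_{t,B}$ for all $t>u$ and $B\in\B(X)$, and
$Jm=\eta K$.
\end{lemma}

\begin{proof}
Both $m_t(B)$ and $\eta h_{t,B}$ are measures in $B$, so by \eqref{exh}
we may assume that $B$ is $q$-bounded. Put $h:=h_{t,B}$. On
$[u,t]\times B$ consider the finite measure
$\zeta(ds,dy):=q(y,s)\,m_s(dy)\,ds$ and the finite signed measure
$\sigma:=\eta-\zeta$. By \eqref{bal}, $m_s(C)=\sigma([u,s]\times C)$ for
$u<s\le t$ and $C\subseteq B$. Also,
$\int_r^t q(y,s)h(s,y)\,ds=1-h(r,y)$ for $r\le t$ and $y\in B$.
Therefore, by Fubini's theorem,
\begin{align*}
\zeta h&=\int_u^t ds\int_{[u,s]\times B}q(y,s)\,h(s,y)\,\sigma(dr,dy)\\
&=\int_{[u,t]\times B}(1-h)\,d\sigma\;=\;m_t(B)-\eta h+\zeta h .
\end{align*}
Cancelling the finite number $\zeta h$ gives $m_t(B)=\eta h$.

The measure $\eta$ is $\sigma$-finite by \eqref{exh} and \eqref{bal}.
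Substituting the formula for $m_t$ into the definition of $Jm$ and using
Tonelli's theorem, we get for $f\ge0$
\[
(Jm)f=\int_S\eta(ds,dy)\int_s^\infty e(s,y,t)\int_X f(t,z)\,q^+(y,t,dz)\,dt
=\eta(Kf).\qedhere
\]
\end{proof}

\begin{theorem}\label{JMP}
The function $\bar P$ is a transition function. For every initial
distribution $\mu$, the process $\XX$ is a jump Markov process with the
transition function $\bar P$.
\end{theorem}

\begin{proof}
Fix $u$, an integer $k\ge0$, and an event $A\in\F_u$ contained in
$\{t_k\le u<t_{k+1}\}$. For $n\ge k$ and $t>u$ define the finite
measures
\[
m^n_t(B):=\PP(A,\ t_n\le t<t_{n+1},\ x_n\in B),\qquad
\eta_n(D):=\PP\big(A,\ (t_n\vee u,x_n)\in D\big)
\]
on $X$ and on $S$, respectively. For $g\ge0$ on $X\times S$, let
\[
W(s,z):=I_A\,I\{t_n\vee u<s\le t_{n+1}\}\,g(x_n,s,z).
\]
This function is predictable by the monotone class theorem, because the
process $I_A I\{x_n\in B,\ t_n\vee u<s\le t_{n+1}\}$ is adapted and
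left-continuous for every $B$. Only the jump at $t_{n+1}$ contributes to
the left side of \eqref{comp}, so
\begin{multline}\label{one}
\EE\big[I_A\,I\{t_{n+1}<\infty\}\,g(x_n,t_{n+1},x_{n+1})\big]\\
=\int_u^\infty\!\int_X\int_X g(y,s,z)\,q^+(y,s,dz)\,m^n_s(dy)\,ds .
\end{multline}
For $g$ that does not depend on $y$, this says that $\eta_{n+1}=Jm^n$.
For $g=I\{y\in B,\ s\le t\}$, it gives
\begin{equation}\label{baln}
\int_u^t\!\int_B q(y,s)\,m^n_s(dy)\,ds
=\PP(A,\ x_n\in B,\ t_{n+1}\le t)
=\eta_n([u,t]\times B)-m^n_t(B),
\end{equation}
which is \eqref{bal}. By Lemma~\ref{L}, $m^n_t(B)=\eta_nh_{t,B}$ and
$\eta_{n+1}=\eta_nK$. Since $\eta_k$ is the law of $(u,\XX_u)$ on $A$,
\[
\PP(A,\ \XX_t\in B)=\sum_{n\ge k}m^n_t(B)
=\sum_{j\ge0}\eta_kK^jh_{t,B}
=\EE\big[I_A\,\bar P(u,\XX_u;t,B)\big].
\]
The events $\{t_k\le u<t_{k+1}\}\in\F_u$ partition $\{u<t_\infty\}$,
and $\XX_u=\XX_t=x_\infty$ outside this set. Hence
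\begin{equation}\label{markov}
\PP(\XX_t\in B\mid\F_u)=\bar P(u,\XX_u;t,B)\quad\text{a.s.}
\end{equation}
The paths of $\XX$ have the required form by construction.

It remains to check that $\bar P\le1$ and that $\bar P$ satisfies
\eqref{CK}. Let $\PP_{u,x}$ be the probability defined by $\mu=\delta_x$
and by the $Q$-function $I\{s>u\}\,q(y,s,\cdot)$. This change of $q$
does not affect $\bar P$ from time $u$ on. Formula \eqref{comp} with
$W=I\{s\le u\}$ shows that $t_1>u$, and thus $\XX_u=x$,
$\PP_{u,x}$-a.s. So \eqref{markov} gives
\begin{equation}\label{law}
\bar P(u,x;t,B)=\PP_{u,x}(\XX_t\in B)\le1 .
\end{equation}
Conditioning on $\F_s$ in \eqref{law} and applying \eqref{markov} at
time $s$ yields \eqref{CK}.
\end{proof}

By \eqref{law}, $\bar P$ is regular if and only if $t_\infty=\infty$
$\PP_{u,x}$-a.s.\ for all $u,x$. Moreover, the measure
$\bar P(u,x;t,\cdot)$ has total mass at most $1$ and gives mass at least
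$e(u,x,t)$ to the point $x$. Therefore
\begin{equation}\label{bc}
\sup_{B\in\B(X)}\big|\bar P(u,x;t,B)-I\{x\in B\}\big|\le1-e(u,x,t),
\end{equation}
and the right side tends to $0$ as $u\uparrow t$ or as $t\downarrow u$.

\section{Backward Kolmogorov equation}\label{S3}

After division by an integrating factor, the backward equation is the
equation $f=h_{t,B}+Kf$. Both theorems of this section follow from this
observation.

\begin{theorem}\label{BKE}
For all $x$ and $t$, the function $P=\bar P$ has the following
properties:

(i) $P(u,x;t,B)$ is absolutely continuous in $u$ for every $B$, and it
tends to $I\{x\in B\}$ as $u\uparrow t$, uniformly in $B$;

(ii) for every $B$ and almost every $u<t$,
\begin{equation}\label{back}
\frac{\partial}{\partial u}P(u,x;t,B)
=q(x,u)P(u,x;t,B)-\int_X P(u,y;t,B)\,q^+(x,u,dy).
\end{equation}
\end{theorem}

\begin{proof}
The limit follows from \eqref{bc}. Put $h:=h_{t,B}$ and
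$f:=\sum_nK^nh$, so that $f=h+Kf$ and $0\le f\le1$. Since $f$ vanishes
after time $t$ and $e(u,x,s)=e(u,x,t)/e(s,x,t)$, the equality $f=h+Kf$
at $u<t$ is the same as
\begin{equation}\label{intb}
\frac{f(u,x)}{e(u,x,t)}
=I\{x\in B\}+\int_u^t\frac{1}{e(s,x,t)}\int_X f(s,y)\,q^+(x,s,dy)\,ds .
\end{equation}
On $[0,t]$ the function $u\mapsto e(u,x,t)$ is positive and absolutely
continuous, with derivative $q(x,u)e(u,x,t)$ almost everywhere. Hence
$f(\cdot,x)$ is absolutely continuous, and differentiation of
\eqref{intb} gives \eqref{back}.
\end{proof}

\begin{definition}
A \emph{non-negative solution of the backward equation} is a function
$P(u,x;t,B)$ with values in $[0,\infty[$ that is measurable in $x$ and,
for all $x,t,B$, is locally absolutely continuous in $u<t$, tends to
$I\{x\in B\}$ as $u\uparrow t$, and satisfies \eqref{back} for almost
every $u<t$.
\end{definition}

\begin{theorem}\label{minB}
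Every non-negative solution $P$ of the backward equation satisfies
$P\ge\bar P$. If $\bar P$ is regular and $P(u,x;t,\cdot)$ is a
subprobability measure for all $u,x,t$, then $P=\bar P$.
\end{theorem}

\begin{proof}
Fix $t,B$ and put $h:=h_{t,B}$. Let $f(u,x):=P(u,x;t,B)$ for $u<t$ and
$f(u,x):=h(u,x)$ for $u\ge t$. This function is jointly measurable,
since it is measurable in $x$ and continuous in $u<t$. By \eqref{back},
the derivative of $f(s,x)/e(s,x,t)$ is, for almost every $s<t$, minus
the non-negative integrand in \eqref{intb}. Integrating over $[u,v]$ and
letting $v\uparrow t$, we obtain \eqref{intb}. Thus $f=h+Kf$ on $S$, and
iteration gives $f\ge\sum_{n\le N}K^nh$ for every $N$. So $P\ge\bar P$.

Under the additional hypotheses, with the arguments $u,x,t$ omitted,
\begin{equation}\label{uniq}
P(B)\le1-P(X\setminus B)\le1-\bar P(X\setminus B)=\bar P(B),
\end{equation}
and therefore $P=\bar P$.
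\end{proof}

\section{Forward Kolmogorov equation}\label{S4}

The integrated forward equation is the balance \eqref{bal} with the
inflow $\eta=\delta_{(u,x)}+Jm$. Lemma~\ref{L} turns it into
$\eta=\delta_{(u,x)}+\eta K$, the counterpart for measures of the
equation in Section~\ref{S3}.

\begin{theorem}\label{FKE}
For all $u$ and $x$, the function $P=\bar P$ has the following
properties:

(i) $P(u,x;t,B)$ tends to $I\{x\in B\}$ as $t\downarrow u$, uniformly in
$B\in\B(X)$, and for $q$-bounded $B$ it is absolutely continuous in $t$
on bounded intervals;

(ii) for every $q$-bounded $B$ and almost every $t>u$,
\begin{equation}\label{forw}
\frac{\partial}{\partial t}P(u,x;t,B)
=-\int_B q(y,t)\,P(u,x;t,dy)+\int_X q^+(y,t,B)\,P(u,x;t,dy).
\end{equation}
\end{theorem}

\begin{proof}
The limit follows from \eqref{bc}. In the proof of Theorem~\ref{JMP}
take $\PP=\PP_{u,x}$, $k=0$, and $A=\{t_1>u\}$. Then
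$m_t:=\sum_nm^n_t$ equals $\bar P(u,x;t,\cdot)$ by \eqref{law}. Since
$\eta_0=\delta_{(u,x)}$ and $\eta_{n+1}=Jm^n$, we have
$\sum_n\eta_n=\delta_{(u,x)}+Jm$. Summing \eqref{baln} over $n$
therefore gives
\begin{equation}\label{intf}
m_t(B)+\int_u^t\!\int_B q(y,s)\,m_s(dy)\,ds
=I\{x\in B\}+\int_u^t\!\int_X q^+(y,s,B)\,m_s(dy)\,ds .
\end{equation}
For $q$-bounded $B$ the left side is finite, and so both integrals are
finite. Hence $m_t(B)$ is absolutely continuous on bounded intervals and
satisfies \eqref{forw} almost everywhere.
\end{proof}

Formula \eqref{intf} also proves \cite[Corollary 4.2]{FMS}. The next
example shows that absolute continuity can fail when $B$ is not
$q$-bounded, even if $\bar P$ is regular.

\begin{example}\label{Ex}
Let $X=\{1,2,\ldots\}$, $a_n:=2-1/n$, and $0<p_n<1$. From the state $n$
the process can jump only to $n+1$. The rate is zero outside
$[a_n,a_{n+1}[$, and on this interval it is the constant $c_n$ for which
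$1-e^{-c_n(a_{n+1}-a_n)}=p_n$. This $Q$-function satisfies
Assumption~\ref{A}. Under $\PP_{1,1}$ the $n$th jump occurs with
probability $p_1\cdots p_n$, and only between $a_n$ and $a_{n+1}$.

(a) If $p_n=\exp(-2^{-n})$, then $t_\infty=2$ with probability $1/e$.
So $\bar P(1,1;t,X)$ is discontinuous at $t=2$.

(b) If $p_n=n/(n+1)$, then $\prod_{n>j}p_n=0$ for every $j$, and
$\bar P$ is regular. For the set $B$ of even numbers,
$\bar P(1,1;t,B)$ changes by $\pm1/(n+1)$ between $t=a_n$ and
$t=a_{n+1}$. So it has infinite variation on $[3/2,2]$.
\end{example}

Accordingly, as in \cite[Theorem 3]{FMS2}, we impose conditions only on
$q$-bounded sets. This enlarges the class of solutions considered in
\cite{FMS}, so the minimality and uniqueness proved below hold for that
class as well.

\begin{definition}
A \emph{non-negative solution of the forward equation} is a family of
measures $P(u,x;t,\cdot)$ on $X$ such that, for all $u,x$ and all
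$q$-bounded $B$, the function $P(u,x;t,B)$ is finite and locally
absolutely continuous in $t>u$, tends to $I\{x\in B\}$ as
$t\downarrow u$, and satisfies \eqref{forw} for almost every $t>u$.
\end{definition}

\begin{theorem}\label{minF}
Every non-negative solution $P$ of the forward equation satisfies
$P\ge\bar P$ on all Borel sets. If $\bar P$ is regular and $P\le1$, then
$P=\bar P$.
\end{theorem}

\begin{proof}
Fix $u,x$ and put $m_t:=P(u,x;t,\cdot)$. This family is measurable in
$t$, by \eqref{exh} and its continuity on $q$-bounded sets. For
$q$-bounded $B$, the function $m_s(B)$ is bounded on $]u,t]$, so the
left side of \eqref{intf} is finite. Integrating \eqref{forw} over
$[v,t]$ and letting $v\downarrow u$, we obtain \eqref{intf} by monotone
convergence. Thus \eqref{bal} holds with $\eta:=\delta_{(u,x)}+Jm$.

By Lemma~\ref{L}, $\eta=\delta_{(u,x)}+\eta K$, and iteration gives
$\eta\ge\sum_{n\le N}\delta_{(u,x)}K^n$ for every $N$. By the same
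lemma, for all $B\in\B(X)$,
\[
P(u,x;t,B)=\eta h_{t,B}\ge\sum_{n\ge0}K^nh_{t,B}(u,x)=\bar P(u,x;t,B).
\]
The last assertion follows from \eqref{uniq}.
\end{proof}

\begin{remark}\label{R1}
Suppose that $q$ is not conservative. As in \cite[Remark 4.1]{FMS},
adjoin an absorbing state that receives the missing rate $-q(x,t,X)$;
Theorem~\ref{JMP} then applies on the enlarged space. No mass returns
from the new state, so for $x\in X$ and $B\subseteq X$ the series
\eqref{def} and equations \eqref{back} and \eqref{forw} are unchanged.
Hence Theorems~\ref{BKE} and~\ref{FKE} hold for $q$. The proofs of
Lemma~\ref{L} and of Theorems~\ref{minB} and~\ref{minF} do not use
conservativeness.
\end{remark}

\begin{remark}
The proofs also cover the weaker assumptions of \cite{FMS2}. In
Theorem~\ref{JMP} the balance \eqref{bal} holds with finite terms for
all Borel sets, so the proof of Lemma~\ref{L} applies there without
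\eqref{exh}. Consequently, Theorems~\ref{JMP}, \ref{BKE},
and~\ref{minB} need only that each $q(x,\cdot)$ be integrable on bounded
intervals. If each $q(x,\cdot)$ is bounded on bounded intervals, the
arguments of this section apply on $]u,T[$ for every $T<\infty$, with
the sets on which $q$ is bounded up to time $T$ in place of the
$q$-bounded sets.
\end{remark}

\end{document}
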